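# Almost squares in Lucas sequences: simpler proofs of two theorems of Bremner and Tzanakis

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\{U_n(P,Q)\}$ be the Lucas sequence with coprime non-zero parameters $P,Q$. Bremner and Tzanakis proved that $U_n(P,Q)=k\Box$ has finitely many solutions for fixed $n\ge8$ and $k\ne0$, and found them all when $k=\pm1,\pm2$ and $n$ is a power of 2. We deduce the first theorem from one short lemma, which applies Faltings' theorem to a curve of genus 2. We prove the second by hand, using quadratic reciprocity in place of elliptic Chabauty, linear forms in logarithms and lattice reduction.

## 1 Introduction

For coprime non-zero integers $P,Q$, put
$$U_0=0,\qquad U_1=1,\qquad U_n=PU_{n-1}-QU_{n-2}\quad(n\ge2).$$
Cohn [5] determined the squares in this sequence in the Fibonacci case, and Ribenboim and McDaniel [12] treated odd $P,Q$ with $P^2>4Q$. Bremner and Tzanakis [2], [3], [4] fixed $n$ and let $P,Q$ vary. The main results of [4] are its Theorem 2.1, on the finiteness of the number of solutions of $U_n=k\Box$, and its Theorem 4.2, which solves $U_{2^e}=\pm\Box,\pm2\Box$. We reprove both, using no result from those three papers.

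The proof of finiteness in [4] has separate arguments for $n=8$, $n=9$, $n=10$ and $n\ge11$. The case $n=10$ quotes Darmon and Granville [7]. The case $n=8$ parametrizes two conics in succession and then checks that the resulting plane quartics are smooth. Here one lemma serves for every $n$. It is a variant of the theorem of [7] on $z^2=F(x,y)$, and we prove it by the classical factorization argument going back to Siegel. Everest, Reynolds and Stevens [8] have a related finiteness theorem for denominators on elliptic curves. Like the original, our proof depends on Faltings' theorem and is ineffective.

The proof of the explicit theorem in [4] has two computational parts. One is the solution of $U_8=\Box$ by elliptic Chabauty over a quartic field, taken from [3] and adapted to $U_8=2\Box$. The other is the solution of Thue–Mahler equations. We replace the latter by a coprimality argument, and the former by a formula for the Jacobi symbol of two terms of an elliptic divisibility sequence.

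Excluding squares by running Euclid's algorithm on the indices in a Jacobi symbol is an idea of Terjanian [17], developed for Lehmer numbers by Rotkiewicz [13]. The periodicity of elliptic divisibility sequences is due to Ward [18], and their signs were described by Silverman and Stephens [15]; we prove the cases needed. Characters of such sequences to a fixed modulus are used in [1] and [6], and the halving step in Section 4 is of the kind used by Reynolds [11]. We know of no earlier source for Lemmas 5.2 and 5.3.

Section 2 contains the whole proof of finiteness (Theorem 2.1). Section 3 derives the explicit result (Theorem 3.2) from the case $n=8$ (Theorem 3.1). Section 4 reduces that case to a statement about odd multiples of a point on an elliptic curve, which is proved in Section 5.

## 2 Finiteness of the number of solutions

Throughout, $P,Q$ are coprime and non-zero, and $\Box$ is the square of a non-zero rational number. Let $\rho,\rho'$ be the roots of $t^2-Pt+Q$ and let $V_n=\rho^n+\rho'^n$, so that
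$$V_1=P,\qquad V_{2n}=V_n^2-2Q^n,\qquad U_{2n}=U_nV_n. \tag{1}$$
Given a finite set $S$ of primes, call a non-zero integer an *$S$-square* if it has even order at every prime outside $S$.

**Theorem 2.1.** *Fix integers $n\ge8$ and $k\ne0$. Only finitely many coprime pairs $(P,Q)$ satisfy $U_n(P,Q)=k\Box$.*

We use Faltings' theorem [9]: a curve of genus at least 2 over a number field $L$ has finitely many $L$-rational points.

**Lemma 2.2.** *Let $f\in\mathbb Z[X,Y]$ be a form of degree at least 4 such that $Xf(X,Y)$ has no repeated linear factor. There are only finitely many coprime pairs $(x,y)$ for which both $x$ and $f(x,y)$ are $S$-squares.*

*Proof.* Write $f=c\prod_i(Y-\theta_iX)$ over a number field $K$. Choose a finite set $\Sigma$ of primes of $K$, containing those above $S$, outside which the $\theta_i$ are integral and $c$ and the $\theta_i-\theta_j$ $(i\ne j)$ are units. A prime outside $\Sigma$ cannot divide two of the numbers $y-\theta_ix$, for it would divide $x$ and $y$. So each of these numbers has even order outside $\Sigma$. The same then holds for each $t-\theta_i$, where $t=y/x$.

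The classes in $K^*/K^{*2}$ of even order outside $\Sigma$ form a finite group, by the unit theorem and the finiteness of the class number. Hence there is a number field $L$, independent of $(x,y)$, in which every $t-\theta_i$ is a square. Now $z=\sqrt{t-\theta_1}$ gives an $L$-rational point on
$$w^2=(z^2+\theta_1-\theta_2)(z^2+\theta_1-\theta_3)(z^2+\theta_1-\theta_4).$$
The sextic has distinct roots, so this curve has genus 2. There are therefore finitely many $t$, and $t$ determines $\pm(x,y)$. ∎

*Proof of Theorem 2.1.* Pair the factors $j$ and $n-j$ in $U_n=\prod_{j=1}^{n-1}(\rho-e^{2\pi ij/n}\rho')$. This gives $U_n=F_n(P^2,Q)$ for odd $n$, and $U_n=PF_n(P^2,Q)$ for even $n$, where
$$F_n(X,Y)=\prod_{0<j<n/2}\Bigl(X-4\cos^2\frac{\pi j}{n}\cdot Y\Bigr)\in\mathbb Z[X,Y]. \tag{2}$$
The numbers $4\cos^2(\pi j/n)$ occurring here are distinct and non-zero. Let $S$ be the set of primes dividing $2kF_n(0,1)$. A common prime factor of $P$ and $F_n(P^2,Q)$ divides $F_n(0,1)$. Thus $F_n(P^2,Q)$ is an $S$-square, and so is $P$ when $n$ is even.

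For $n\ge9$, apply the lemma with $f=F_n$ and $(x,y)=(P^2,Q)$.

For $n=8$ we have $F_8(P^2,Q)=V_2V_4$. No odd prime divides both $V_2=P^2-2Q$ and $V_4=V_2^2-2Q^2$, so both are $S$-squares. Write $V_2=\lambda b^2$ with $\lambda$ squarefree. There are finitely many possible $\lambda$, and $\gcd(P,b)=1$ because its square divides $2Q$. Also
$$2V_4=\lambda^2b^4+2\lambda P^2b^2-P^4 .$$
This form in $P,b$ has the four distinct roots $b/P=\pm\sqrt{(-1\pm\sqrt2)/\lambda}$. Apply the lemma to it with $(x,y)=(P,b)$. Since $\lambda,P,b$ determine $Q$, the proof is complete. ∎

**Remark.** Allowing the square to be zero does not affect the theorem, since by (2) the equation $U_n=0$ leaves finitely many values of $Q/P^2$.

## 3 Solution of $U_{2^e}(P,Q)=\pm\Box,\ \pm2\Box$

From now on, an *almost square* is an integer of the form $\pm\Box$ or $\pm2\Box$. By (1),
$$U_{2^e}=V_1V_2V_4\cdots V_{2^{e-1}}. \tag{3}$$
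The numbers $V_2,V_4,V_8,\dots$ are all odd if $P$ is odd, and all $\equiv2\pmod 4$ if $P$ is even. In particular, no factor in (3) vanishes.

An odd prime $p$ dividing $V_{2^i}$ does not divide $Q$, because $V_n\equiv P^n\pmod Q$ for $n\ge1$. For $j>i$, (1) gives $V_{2^j}\equiv\pm2Q^{2^{j-1}}\not\equiv0\pmod p$. Consequently, if $U_{2^e}$ is an almost square, then so is every factor in (3).

**Theorem 3.1.** *If $P,V_2,V_4$ are almost squares, then $(|P|,Q)$ is one of $(1,1)$, $(2,1)$, $(1,-4)$, $(4,-17)$.*

*Proof.* See Section 4. ∎

The first two pairs give degenerate sequences, with $|U_{2^e}|=1$ and $|U_{2^e}|=2^e$ respectively. For the other two we have:

| $(P,Q)$ | $V_2$ | $V_4$ | $U_8$ | $V_8$ |
|---|---|---|---|---|
| $(\pm1,-4)$ | $9$ | $49$ | $\pm21^2$ | $1889$ |
| $(\pm4,-17)$ | $50$ | $1922$ | $\pm620^2$ | $2\cdot1763521$ |

Since $43^2<1889<44^2$ and $1327^2<1763521<1328^2$, neither value of $V_8$ is an almost square. This excludes $e\ge4$, and we obtain the following.

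**Theorem 3.2.** *Let $e\ge3$ and $(P,Q)\ne(\pm1,1),(\pm2,1)$. Then $U_{2^e}(P,Q)=\pm\Box$ exactly when $e=3$ and $(P,Q)=(\pm1,-4)$ or $(\pm4,-17)$. The equation $U_{2^e}(P,Q)=\pm2\Box$ has no solution.*

**Remark.** The standing hypothesis $P^2\ne4Q$ of [4] removes $(\pm2,1)$ only. The pairs $(\pm1,1)$, which are excluded explicitly in [3], must also be excluded from Theorems 4.1 and 4.2 of [4].

## 4 Proof of Theorem 3.1

The almost squares $V_2$ and $V_4$ contain the same power of 2, so $V_2V_4=\pm\Box$. Put
$$x=2-\frac{4Q}{P^2},\qquad\text{so that}\qquad x(x^2+4x-4)=\frac{16V_2V_4}{P^6}=\pm\Box. \tag{4}$$
Thus $x\ne0$, and either $x$ is the abscissa of a rational point on $E$, or $-x$ is the abscissa of one on $E^-$, where
$$E:\ y^2=x^3+4x^2-4x,\qquad E^-:\ y^2=x^3-4x^2-4x .$$
Both curves have good reduction at every odd prime. On $E$ let $T=(0,0)$ and $G=(2,4)$. We have
$$x(R+T)=-\frac4{x(R)},\qquad x(2R)=\Bigl(\frac{x(R)^2+4}{2y(R)}\Bigr)^2, \tag{5}$$
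$$x(G)=2,\qquad x(2G)=1,\qquad x(3G)=18,\qquad x(4G)=25/4. \tag{6}$$

**Lemma 4.1.** *$E(\mathbb Q)=\mathbb ZG\oplus\{O,T\}$, with $G$ of infinite order, and $E^-(\mathbb Q)=\{O,(0,0)\}$.*

*Proof.* We use descent by 2-isogeny [16, Chapter III]. For $C:y^2=x^3+ax^2+bx$, the map $\delta$ sending $(x,y)$ to $x$, and $(0,0)$ to $b$, is a homomorphism from $C(\mathbb Q)$ to $\mathbb Q^*/\mathbb Q^{*2}$. Its values are represented by divisors of $b$. The rank $r$ of $C$ satisfies $2^{r+2}=\#\delta(C(\mathbb Q))\cdot\#\delta(C'(\mathbb Q))$, where $C'$ is $y^2=x^3-2ax^2+(a^2-4b)x$.

For our two curves, $C'$ is $y^2=x(x^2\mp8x+32)$. Here $x\ge0$, so the image is $\{1,2\}$. On $E$ we have $\delta(T)=-1$ and $\delta(G)=2$, so the rank is 1. On $E^-$, a point with $x=2u^2\neq0$ would make $2(u^4-2u^2-1)$ a square. But this number is $\equiv-4\pmod{32}$ if $u$ is a 2-adic unit, and has odd order at 2 otherwise. So the image is $\{\pm1\}$ and the rank is 0. The counts $\#E(\mathbb F_3)=6$, $\#E(\mathbb F_5)=8$ and $\#E^-(\mathbb F_3)=2$ show that both torsion groups have order 2.

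Since $\delta(G)\ne\pm1$, we can choose a generator $G_0$ modulo torsion such that $G=hG_0$ with $h$ odd. The points $G_0$ and $G_0+T$ are integral, because their multiples $G$ and $G+T$ are. By (5), $x(G_0)$ divides 4. As $\delta(G_0)=2$, we get $G_0=\pm G$. ∎

Modulo 2, the point $2G$ reduces to $(1,1)$, a non-singular point of order 2 on $y^2=x^3$. Together with (5), this shows that for even $a\ne0$,
$$x(aG)=\Box,\qquad \operatorname{ord}_2x(aG)\ \begin{cases}=0&\text{if }a\equiv2\pmod4,\\ \le-2&\text{if }a\equiv0\pmod 4.\end{cases} \tag{7}$$

For $R\ne O$ in $E(\mathbb Q)$, let $B(R)$ be the odd part of the square root of the denominator of $x(R)$. By Lemma 4.1, the number $x$ in (4) equals $x(R)$, where $R=aG$ or $R=aG+T$ with $a\ge0$. Moreover $B(R)$ is the odd part of $|P|$, which is a square. There are three cases.

*Case I: $a$ is odd.* Proposition 5.1 below gives $R=G$, $3G$ or $G+T$. Hence $x=2$, $18$ or $-2$.

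*Case II: $R=aG+T$ with $a$ even.* By (5) and (7), $\operatorname{ord}_2x\ge2$. Then $\operatorname{ord}_2(Q/P^2)=-1$, which is impossible for coprime $P,Q$.

*Case III: $R=2^inG$ with $i\ge1$ and $n$ odd.* By (5), a prime dividing $B(R')$ divides $B(2R')$ to exactly the same power. Since $2R'=2(R'+T)$, it follows that if $B(2R')$ is a square, then so are $B(R')$ and $B(R'+T)$. Repeated halving shows that $B(nG+T)$ is a square, so $n=1$ by Proposition 5.1. If $i\ge3$, halving also shows that $B(4G+T)=5$ is a square, which is false. Hence $x=1$ or $25/4$.

The values $x=2,\ 18,\ -2,\ 1,\ 25/4$ give $Q/P^2=0,\ -4,\ 1,\ 1/4,\ -17/16$. The first is excluded, and the others are the pairs in Theorem 3.1. ∎

## 5 Solution of $B(nG)=\Box$ and $B(nG+T)=\Box$ for odd $n$

**Proposition 5.1.** *Let $n$ be odd and positive. If $B(nG)$ is a square, then $n=1$ or $3$. If $B(nG+T)$ is a square, then $n=1$.*

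### 5.1 Preliminaries

Let $H$ be $G$ or $G+T$. Put $x_n=x(nH)$, and let $\psi_n$ be the value at $H$ of the $n$th division polynomial. We use the following standard properties (see [14, Exercise 3.7]). For $n\neq0$, $\psi_n$ is a non-zero integer, with $\psi_1=1$ and $\psi_{-n}=-\psi_n$. An odd prime $p$ divides $\psi_n$ exactly when $nH$ reduces to $O$ modulo $p$. Finally,
$$x_n-x_a=\frac{\psi_{a+n}\psi_{a-n}}{\psi_a^2\psi_n^2}\qquad(a,n\ne0). \tag{8}$$

For odd $n$, let $W_n$ be the odd part of $\psi_n$, taken with its sign. No odd prime divides two consecutive $\psi$'s, so (8) gives $|W_n|=B(nH)$. We must decide when $|W_n|$ is a square.

*Residues modulo 4.* For odd $m>0$, (8) gives $\psi_{m+2}\psi_m=(x_1-x_{m+1})\Box$, where $x_1=\pm2$. By (7), $x_1-x_{m+1}$ is an even power of 2 times a 2-adic unit. That unit is $\equiv1\pmod4$ if $m\equiv1\pmod4$, and $\equiv-1\pmod 4$ if $m\equiv3\pmod4$. By induction, $\psi_n/W_n$ is a square for every odd $n$, and
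$$W_n\equiv(-1)^{\lfloor n/4\rfloor}\pmod4\qquad(n>0). \tag{9}$$
Therefore (8) also gives
$$W_{m+2n}W_m=(x_n-x_{m+n})\Box\qquad(m,n\text{ odd},\ m\ne-n). \tag{10}$$
We shall combine this with an immediate consequence of the equation of $E$: for an odd prime $p$,
$$\operatorname{ord}_px_a<0,\quad c\in\mathbb Z_p\quad\Longrightarrow\quad x_a-c\text{ is a square in }\mathbb Q_p. \tag{11}$$

*Signs.* We claim that for odd $n>0$,
$$\operatorname{sign}W_n=(-1)^{\lfloor n\beta\rfloor},\qquad\text{where }\begin{cases}\beta=1/2&\text{if }H=G+T,\\ 2/7<\beta<1/3&\text{if }H=G.\end{cases} \tag{12}$$
For $H=G+T$ the signs alternate, since $x_1-x_{m+1}=-2-\Box<0$ for odd $m>0$.

For $H=G$, identify the identity component of $E(\mathbb R)$ with $\mathbb R/\mathbb Z$ so that $G$ corresponds to an irrational $\beta\in(0,1/2)$. The abscissa is a decreasing function of the distance $\|t\|$ from $t$ to the nearest integer. Hence $W_{m+2}W_m<0$ exactly when $\|(m+1)\beta\|<\beta$, that is, when an integer lies between $m\beta$ and $(m+2)\beta$. This proves the sign formula. By (6),
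$$\beta<\|2\beta\|,\qquad \|3\beta\|<\beta,\qquad \|3\beta\|<\|4\beta\|,$$
which give in turn $\beta<1/3$, $\beta>1/4$ and $\beta>2/7$.

### 5.2 A formula for the Jacobi symbol

For odd $m,n$ with $n>0$, put
$$N(m,n)=\sum_{n/4<j<n\beta}\Bigl\lfloor\frac{mj}{n}\Bigr\rfloor .$$
The number of terms is $\ell(n)=\lfloor n\beta\rfloor-\lfloor n/4\rfloor$. By (9) and (12), $|W_n|\equiv(-1)^{\ell(n)}\pmod4$.

**Lemma 5.2.** *If $\beta\gcd(m,n)<1$, then*
$$\Bigl(\frac{W_m}{|W_n|}\Bigr)=(-1)^{N(m,n)}.$$

*Proof.* Let $g=\gcd(m,n)$. Either $g=1$, or $g=3$ and $H=G$. In both cases $W_g=1$, by (6) and (12). So $W_m$ and $W_n$ are coprime. Note also that
$$mj/n\notin\mathbb Z\quad\text{for }0<j<n\beta, \tag{13}$$
because $n\beta<n/g$. Let $\sigma(m,n)=\pm1$ be the product of the two sides of the asserted formula. It has three symmetries.

(a) $\sigma(m+2n,n)=\sigma(m,n)$. The parity of $N$ is unchanged. If a prime $p$ divides $W_n$, then $nH$ reduces to $O$ modulo $p$ and $(m+n)H$ does not. By (10) and (11), the $p$-adic unit $W_{m+2n}W_m$ is a square. So the Jacobi symbol is unchanged too.

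(b) $\sigma(-m,n)=\sigma(m,n)$. The symbol is multiplied by $\bigl(\frac{-1}{|W_n|}\bigr)=(-1)^{\ell(n)}$, while $N(-m,n)=-N(m,n)-\ell(n)$ by (13).

(c) $\sigma(m,n)=\sigma(n,m)$ for $m>0$. For coprime odd integers $u,v$, quadratic reciprocity says that $\bigl(\frac u{|v|}\bigr)\bigl(\frac v{|u|}\bigr)$ is $(-1)^{(u-1)(v-1)/4}$, with an extra factor $-1$ when both are negative. By (9) and (12),
$$\Bigl(\frac{W_m}{|W_n|}\Bigr)\Bigl(\frac{W_n}{|W_m|}\Bigr)=(-1)^{\lfloor m/4\rfloor\lfloor n/4\rfloor+\lfloor m\beta\rfloor\lfloor n\beta\rfloor}.$$
Now let $\gamma=\beta$ or $1/4$. As in Eisenstein's proof of reciprocity, count the lattice points with $0<i<m\gamma$ and $0<j<n\gamma$ on either side of the line $ni=mj$. By (13) none lies on the line, so
$$\sum_{0<j<n\gamma}\Bigl\lfloor\frac{mj}n\Bigr\rfloor+\sum_{0<i<m\gamma}\Bigl\lfloor\frac{ni}m\Bigr\rfloor=\lfloor m\gamma\rfloor\lfloor n\gamma\rfloor .$$
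Subtracting the two identities gives $N(m,n)+N(n,m)=\lfloor m\beta\rfloor\lfloor n\beta\rfloor-\lfloor m/4\rfloor\lfloor n/4\rfloor$, and (c) follows.

By (b) we may assume $m>0$. If $m>n$, then (a) and (b) let us replace $m$ by $|m-2n|<m$. If $m<n$, we interchange them by (c). These steps preserve $g$ and end at $(g,g)$. There $\sigma(g,g)=1$, since $W_g=1$ and the sum $N(g,g)$ is empty. ∎

The next lemma supplies an index $m$ for which such a sum is odd.

**Lemma 5.3.** *Let $n>0$ be odd, and let $J\subset[0,n/3)$ consist of $\ell$ consecutive integers, with $\ell$ even and positive. There is an odd $m>0$, prime to $n$, such that*
$$\sum_{j\in J}\Bigl\lfloor\frac{3mj}n\Bigr\rfloor\not\equiv\sum_{j\in J}\Bigl\lfloor\frac{mj}n\Bigr\rfloor\pmod2 .$$

*Proof.* Let $q$ be the largest power of 2 dividing $\ell$. Choose an odd $m>0$ with $qm\equiv1\pmod n$, and write $qm=1+rn$. Then $r$ is odd. For $s=1,3$ and $j\in J$ we have $0\le sj/n<1$, so
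$$\Bigl\lfloor\frac{smj}n\Bigr\rfloor=\Bigl\lfloor\frac{srj+sj/n}q\Bigr\rfloor=\Bigl\lfloor\frac{srj}q\Bigr\rfloor .$$
The set $J$ is a union of complete residue systems modulo $q$, and $sr$ is prime to $q$. Hence the fractional parts of the numbers $srj/q$ have the same sum for $s=1$ as for $s=3$. The two sums in the lemma therefore differ by
$$\frac{2r}q\sum_{j\in J}j=r\cdot\frac{\ell}q\cdot(\min J+\max J),$$
a product of three odd numbers. ∎

### 5.3 Proof of Proposition 5.1

Suppose that $|W_n|$ is a square. By Lemma 5.2,
$$N(m,n)\text{ is even for every odd }m\text{ with }\beta\gcd(m,n)<1. \tag{14}$$

*Case $H=G$.* Taking $m=-1$ shows that $\ell(n)$ is even. Since $\beta<1/3$, (14) applies to both $m$ and $3m$ whenever $m$ is odd and prime to $n$. Lemma 5.3 then forces $\ell(n)=0$. So no integer lies in $(n/4,\,2n/7]$, which leaves $n=1,3,5,9,13,17$.

The values $\psi_1,\dots,\psi_{10}$ are
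$$1,\ \ 2^3,\ \ 2^6,\ \ -2^{13},\ \ -17\cdot2^{18},\ \ -21\cdot2^{27},\ \ 47\cdot2^{36},\ \ 155\cdot2^{50},\ \ 6257\cdot2^{60},\ \ 4301\cdot2^{75}.$$
With the recurrence $\psi_{2h+1}=\psi_{h+2}\psi_h^3-\psi_{h-1}\psi_{h+1}^3$, they give
$$|W_5|=17,\quad |W_9|=6257,\quad |W_{13}|=44169569,\quad |W_{17}|=3312817435871 .$$
The first three are $\equiv2\pmod3$ and the last is $\equiv3\pmod4$. Hence $n=1$ or $3$.

*Case $H=G+T$.* We first show that $3\nmid n$. Here $x_3=-2/9$, so $|W_3|=3$. The point $3G=(18,\pm84)$ has order 2 modulo 7, so $6H$ reduces to $O$ modulo 7. For positive $m\equiv3\pmod6$, (10) and (11) show that $-W_{m+6}W_m$ is a square in $\mathbb Q_7$. By (12) this number is $|W_{m+6}W_m|$. Inductively, every such $|W_m|$ is 3 times a square in $\mathbb Q_7$, and so is not a square.

Suppose now that $n\ge5$. Gauss's lemma for the Jacobi symbol, in Eisenstein's form (see [10, Chapter 1]), states that
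$$\Bigl(\frac mn\Bigr)=(-1)^{\sum_{0<j<n/2}\lfloor mj/n\rfloor}$$
for odd $m>0$ prime to $n$. Since $\beta=1/2$, (14) lets us drop the terms with $j>n/4$. Let $J$ be the set of integers in $(0,n/4)$, with 0 adjoined if necessary to make its size even. Then
$$\Bigl(\frac mn\Bigr)=(-1)^{\sum_{j\in J}\lfloor mj/n\rfloor}$$
for all such $m$. Taking $m=3$ gives $\bigl(\frac3n\bigr)=1$. Hence the sums for $m$ and $3m$ always have the same parity, contrary to Lemma 5.3. Thus $n=1$. ∎
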